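# Lie's third theorem for differential graded Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jubin, Kotov, Poncin and Salnikov integrated differential graded (dg) Lie algebras to dg Lie groups by means of Harish-Chandra pairs, and proposed extending this to Lie algebroids. We determine exactly which dg Lie algebroids over graded manifolds integrate to dg Lie groupoids. The body must be integrable, and a period homomorphism with values in central sections must vanish. The result covers $\mathbb N$-, $\mathbb Z$-, $\mathbb Z_2$- and $\mathbb Z_2^n$-gradings, so it includes a Crainic–Fernandes theorem for Lie superalgebroids. The periods can first appear at arbitrarily high order along the body. Over an ordinary base they vanish, and there we extend the Harish-Chandra equivalence from dg Lie groups to all dg Lie groupoids.

## 1. Introduction

### Previous results

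The main theorem of [JKPS] is an equivalence between $\mathbb N$-graded dg Lie groups and dg Harish-Chandra pairs. It implies that every $\mathbb N$-graded dg Lie algebra of finite type integrates. The integration of algebroids is left there for future work.

Kotov and Salnikov [KS] extended the method to $\mathbb Z$-graded Lie algebras and to some algebroids, mainly action algebroids. Kotov, Salnikov and Salnikova Chekeres [KSS] treated $\mathbb Z_2\times\mathbb Z_2$-graded Lie algebras. Dg Lie algebroids were introduced by Mehta [M], under the name $Q$-algebroids, as the infinitesimal objects of dg Lie groupoids.

The strongest general integration results for algebroids that we know are these.

- Crainic and Fernandes [CF] characterized the integrable ungraded Lie algebroids.
- Brahic, Cabrera and Ortiz [BCO], building on [BCdH], proved that a VB-algebroid is integrable if and only if its base algebroid is integrable and certain spherical periods vanish. In graded language this is the linear case, where all coordinates have degree $0$ or $1$.
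- Bruce, Grabowska and Grabowski [BGG] allowed commuting coordinates of any positive weight. They showed that the weights integrate, assuming that the underlying ordinary algebroid does.

To our knowledge, no necessary and sufficient criterion was known for general $\mathbb N$-graded, $\mathbb Z$-graded or super Lie algebroids.

### New results

Let $\mathcal A\to\mathcal M$ be a graded Lie algebroid; conventions are in §2. Its *body* $A\to M$ is the ordinary Lie algebroid obtained by setting all coordinates of nonzero degree to zero. Let $\mathcal Z_x$ be the real vector space of germs at $x\in M$ of degree $0$ sections of $\mathcal A$ that are central and vanish along $M$.

Suppose $A$ is integrable, and let $G$ be its source-simply-connected (s.s.c.) groupoid, with source map $\mathsf s$. In §4 we construct, by explicit differential equations, a canonical homomorphism
$$\operatorname{Per}_x:\pi_2(\mathsf s^{-1}(x),1_x)\longrightarrow\mathcal Z_x .$$

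**Theorem A.** *For a graded Lie algebroid $\mathcal A$ the following are equivalent.*

1. *$\mathcal A$ is the Lie algebroid of a graded Lie groupoid.*
2. *For every test algebra $\Lambda$, the ordinary Lie algebroid $\mathcal A(\Lambda)$ of $\Lambda$-points is integrable.*
3. *$A$ is integrable and $\operatorname{Per}_x=0$ for all $x\in M$.*

**Theorem B.** *The Lie functor is an equivalence from s.s.c. dg Lie groupoids to dg Lie algebroids satisfying condition 3. The same holds without differentials.*

**Theorem C.** *The category of dg Lie groupoids whose base is an ordinary manifold is equivalent to the category of dg Harish-Chandra pairs defined in §7. No connectedness is assumed. The same holds without differentials.*

When the base is a point, Theorem C is the main theorem of [JKPS], now for any grading.

**Corollary D.** *Suppose $A$ is integrable. Then $\mathcal A$ is integrable if each point $x$ of some dense subset of $M$ satisfies one of the following conditions.*

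- *(a) $H_2(\mathsf s^{-1}(x);\mathbb R)=0$.*
- *(b) $\mathcal Z_x=0$.*
- *(c) The anchor $\mathcal A_x\to T_x\mathcal M$ is surjective in every nonzero degree.*

*In particular, this applies if $\mathcal M$ is ordinary, if $\mathcal A$ is transitive, or if the anchor is injective on germs of sections.*

Section 8 shows that the periods are a real obstruction. In the $\mathbb Z$-graded case, no finite jet of $\mathcal A$ along its body decides integrability. There is also a Poisson supermanifold with symplectic body whose cotangent algebroid is not integrable.

### Borrowed ideas

We use the functor of points in the style of Schwarz, Voronov and Molotkov; see [BCF]. Lemmas 4 and 5 are a special case of the homotopy theory of algebroid fibrations of Brahic and Zhu [BZ], and we prove the part we need. Locating the obstruction in the kernel of the projection to $A$ follows [BCO]. The pointwise construction in §7 is in the spirit of Gavarini [G]. Adjoining the differential as a generator is an idea of Laurent-Gengoux used in [JKPS].

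## 2. Preliminaries

### 2.1. Conventions

Fix an abelian group $\Gamma$ of degrees and a sign rule, that is, a symmetric bicharacter $\Gamma\times\Gamma\to\{\pm1\}$. For statements about differentials, fix a degree, called $1$, whose sign with itself is $-1$.

A *graded domain* has coordinates $x^i$ of degree $0$, ranging over an open subset of $\mathbb R^n$, and graded commuting coordinates $\xi^a$ of nonzero degrees, finitely many in each degree. A function of degree $d$ is a formal series $\sum f_\alpha(x)\xi^\alpha$ over the monomials of degree $d$, with smooth coefficients. A morphism substitutes functions of the correct degrees for the coordinates, using Taylor's formula. Graded manifolds are glued from graded domains. For $\mathbb N$-gradings and for supermanifolds the series are finite, and these are the usual notions.

Vector bundles have local homogeneous frames with finitely many elements in each degree. A *graded Lie algebroid* is a vector bundle with an anchor $\rho$ and a graded Lie bracket on sections, both of degree $0$, satisfying the Leibniz rule. Morphisms are bundle maps intertwining the Chevalley–Eilenberg differentials. Derivations may cover a vector field on the base, and we identify them with linear vector fields on the total space. A *dg Lie algebroid* carries a derivation of degree $1$ and square zero.

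A *graded Lie groupoid* $\mathcal G\rightrightarrows\mathcal M$ is a groupoid object whose source $\mathsf s$ is locally a projection. Its target is denoted $\mathsf t$. As usual, the base and the source fibres are Hausdorff, but the space of arrows need not be. It is *s.s.c.* if the source fibres of its body are connected and simply connected. It is a *dg Lie groupoid* if it carries a multiplicative vector field of degree $1$ and square zero. Its Lie algebroid is $\ker T\mathsf s|_{\mathcal M}$, with the bracket of right-invariant vector fields.

### 2.2. Points

A *test algebra* is a finite-dimensional graded commutative algebra $\Lambda=\mathbb R\oplus\mathfrak m$, where $\mathfrak m$ is a nilpotent graded ideal. We write $\Lambda[\eta]$ for the result of adjoining a homogeneous generator with $\eta^2=0$. A generator of degree $0$ is called $\epsilon$.

In a chart, a *$\Lambda$-point* of a graded manifold $\mathcal X$ assigns to each coordinate an element of $\Lambda$ of the same degree, with reduction modulo $\mathfrak m$ lying in the chart. The $\Lambda$-points form an ordinary finite-dimensional manifold $\mathcal X(\Lambda)$. It is a fibre bundle over the body $\mathcal X(\mathbb R)$, and a chart identifies each fibre $\mathcal X_x(\Lambda)$ with a vector space. Moreover $\mathcal X(\Lambda[\epsilon])=T(\mathcal X(\Lambda))$.

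Call a family of maps $f_\Lambda$ *admissible* if the maps are smooth, natural in $\Lambda$, and satisfy $f_{\Lambda[\epsilon]}=Tf_\Lambda$.

**Lemma 1.** *(a) Morphisms $\mathcal X\to\mathcal Y$ correspond bijectively to admissible families $\mathcal X(\Lambda)\to\mathcal Y(\Lambda)$.*

*(b) Let $E,E'$ be graded vector spaces, finite-dimensional in each degree. If a natural map $F:(\mathfrak m\otimes E)_0\to(\mathfrak m\otimes E')_0$ is bijective for all algebras $\mathbb R[\eta]$, including $\mathbb R[\epsilon]$, then it is a diffeomorphism for all $\Lambda$.*

*Proof.* (a) Morphisms give admissible families by the chain rule. For the converse we may work in charts and consider one component $f_\Lambda:\mathcal X(\Lambda)\to\Lambda_d$.

Take the free algebra on finitely many of the $\xi^a$, truncated at some order, and evaluate $f$ at its tautological points $(x,\xi)$ with $x$ real. As the truncation varies, this defines a unique series $\sum f_\alpha(x)\xi^\alpha$ with smooth coefficients. Subtract this function from $f$. By naturality, $f$ now vanishes at every point whose degree $0$ coordinates are real.

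Naturality under $\epsilon\mapsto\lambda\epsilon$, for $\lambda\in\Lambda_0$, shows that $df_\Lambda$ is $\Lambda_0$-linear. So for $n^i\in\mathfrak m_0$, the $k$-th derivative of $t\mapsto f(x+tn,\xi)$ is
$$\sum n^{i_1}\cdots n^{i_k}\,\partial_{i_1}\cdots\partial_{i_k}f(x+tn,\xi),$$
where the $\partial_i$ are derivatives in real directions. For $x$ real, this vanishes at $t=0$ for all $k$. It vanishes identically for large $k$. Hence $f=0$.

(b) Evaluation at tautological points shows that $F$ is a formal series $L+H$, with $L$ linear and $H$ of order at least two. The hypothesis says that $L$ is invertible. The class of $H(w)$ modulo $\mathfrak m^{k+1}$ depends only on $w$ modulo $\mathfrak m^k$. So the iteration $w\mapsto L^{-1}(w'-H(w))$ stabilizes and gives a polynomial inverse. ∎

We will often use the following principle.

**(P)** *If an ordinary differential equation and its initial value are admissible in the unknown and in some parameters, then the solution is admissible in the parameters.*

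Indeed, naturality follows from uniqueness of solutions. The derivative of a solution with respect to the parameters solves the linearized equation, and this is the equation for $\Lambda[\epsilon]$.

Each $X\in(\Lambda\otimes\operatorname{Vect}\mathcal M)_0$ defines an ordinary vector field on $\mathcal M(\Lambda)$, which projects to a vector field on $M$.

**Lemma 2.** *For such an $X$, possibly time-dependent, an integral curve in $\mathcal M(\Lambda)$ exists as long as the corresponding integral curve in $M$ does.*

*Proof.* Work in a chart. Once the solution is known modulo $\mathfrak m^k$, with $k\ge1$, its next component, in $\mathfrak m^k/\mathfrak m^{k+1}$, satisfies an inhomogeneous linear equation. ∎

### 2.3. Points of algebroids

Choose a chart $\mathcal U$ of $\mathcal M$ and a frame of $\mathcal A$ spanning a graded vector space $V$. Over this chart,
$$\mathcal A(\Lambda)=\mathcal U(\Lambda)\times(\Lambda\otimes V)_0 .$$
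Evaluate the structure functions at $p\in\mathcal U(\Lambda)$ and extend $\Lambda$-linearly with the sign rule. This gives an anchor $\rho(p)u$ and a bracket $c(p)(u,v)$ of constant sections.

Each $\tau\in(\Lambda\otimes\operatorname{Sec}\mathcal A)_0$ defines a section $\tau_\Lambda$, and every element of $\mathcal A(\Lambda)$ is a value of such a section. The chain rule gives $[\tau_\Lambda,\tau'_\Lambda]=[\tau,\tau']_\Lambda$. Hence $\mathcal A(\Lambda)$ is an ordinary Lie algebroid, independently of the frame.

It is functorial in $\Lambda$, so there is a morphism $\pi:\mathcal A(\Lambda)\to A$. The local formulas show that $\mathcal A(\Lambda[\epsilon])$ is the tangent algebroid of $\mathcal A(\Lambda)$. They also show that a bundle map is a morphism exactly when it is one on all points. Since right-invariant vector fields on $\mathcal G$ induce right-invariant vector fields on $\mathcal G(\Lambda)$,
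$$\operatorname{Lie}(\mathcal G)(\Lambda)=\operatorname{Lie}(\mathcal G(\Lambda)).\tag{1}$$

Let $\eta$ have degree $-d$. Then $\Lambda\mapsto\mathcal X(\Lambda[\eta])$ is the functor of points of a shifted tangent bundle $T_d\mathcal X$. A vector field $Y$ of degree $d$ is the same as a section $\widehat Y=1+\eta Y$ of $T_d\mathcal X\to\mathcal X$. Comparing coefficients of $\eta$ shows that:

- a vector field $Y$ on $\mathcal G$ is multiplicative exactly when $\widehat Y$ is a groupoid morphism;
- a linear vector field $Y$ on $\mathcal A$ is a derivation exactly when $\widehat Y$ is an algebroid morphism.

### 2.4. Classical facts

Let $B$ be an ordinary Lie algebroid and $I=[0,1]$. In a frame, a morphism $\sum a_i\,dt_i:TI^n\to B$ with base map $p$ is a solution of
$$\partial_ip=\rho(p)a_i,\qquad \partial_ia_j-\partial_ja_i+c(p)(a_i,a_j)=0.\tag{2}$$
For $n=1,2$ we call it a *path* or a *square*. It is *trivial* on a face if its pullback to that face is zero. A *homotopy* of paths is a square $a\,dt+b\,ds$ that is trivial on $t=0$ and $t=1$. An element of an isotropy algebra $\ker\rho_p$ defines a *constant path*.

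**(C1)** [MM, CF] An integrable $B$ has an s.s.c. groupoid $H$, whose arrows are the homotopy classes of paths. Every morphism $B\to\operatorname{Lie}(H')$ integrates uniquely to $H\to H'$. Through the right Maurer–Cartan form, morphisms $TI^n\to B$ correspond to maps from $I^n$ to a source fibre sending $0$ to the unit.

A linear connection on $B$ gives an exponential map. It is a diffeomorphism from a neighbourhood of the zero section onto a neighbourhood of the units, and it agrees with the group exponential on isotropy algebras.

**(C2)** [MX1] The tangent groupoid $TH$ has Lie algebroid $TB$. Under this identification, the linearization of an equation $\dot g=a\cdot g$ in $H$ is the corresponding equation in $TH$. If $H$ is s.s.c., so is $TH$, whose source fibres are affine bundles over those of $H$.

**(C3)** Let $a(t,s)$ be a smooth family of paths, with $s$ in a cube or vector space $S$. Let $\beta:TS\to B$ be a morphism whose base map gives their initial points. Then there is a unique morphism $a\,dt+\sum b_i\,ds_i:T(I\times S)\to B$ restricting to $\beta$ at $t=0$.

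This is the construction of [CF, §1]. One solves the linear equations $\partial_tb_i=\partial_ia-c(a,b_i)$. The defects in the other equations (2) vanish at $t=0$. By the anchor and Jacobi identities they satisfy homogeneous linear equations in $t$, so they vanish everywhere.

**(C4)** [CF, Theorem 4.1] Let $N_p(B)$ be the set of central elements of $\ker\rho_p$ whose constant paths are null-homotopic. Then $B$ is integrable if and only if some neighbourhood of the zero section contains no nonzero element of $\bigcup_pN_p(B)$.

## 3. Paths in the kernel

Fix $x\in M$ and $\Lambda$. Then $K=K_x(\Lambda)=\pi^{-1}(0_x)$ is a Lie subalgebroid of $\mathcal A(\Lambda)$ over $\mathcal M_x(\Lambda)$. Let $\mathfrak k_p$ be its isotropy algebra at $p$. In a frame,
$$K=\mathcal M_x(\Lambda)\times V_{\mathfrak m},\qquad V_{\mathfrak m}=(\mathfrak m\otimes V)_0 .$$
For $(p,u)\in K$, let $\gamma_{p,u}$ be the path starting at $p$ with constant coefficient $u$. Its base path solves $\dot p(t)=\rho(p(t))u$ and exists by Lemma 2.

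**Lemma 3.** *(a) Every $K$-path starting at $p$ is homotopic in $K$ to $\gamma_{p,u}$ for exactly one $u$, called its logarithm.*

*(b) Every $K$-loop at $p$ is homotopic in $K$ to exactly one constant path $u\in\mathfrak k_p$. In particular, the logarithm of a loop does not depend on the frame.*

*Proof.* (a) Apply (C3) to the family $u\mapsto\gamma_{p,u}$ with $\beta=0$, and restrict to $t=1$. We get a morphism $\theta_p:TV_{\mathfrak m}\to K$. Its coefficient is $\theta_{p,u}(w)=b(1)$, where
$$\dot b=w-c(p(t))(u,b),\qquad b(0)=0.\tag{3}$$
The operator $c(p(t))(u,\cdot)$ raises the $\mathfrak m$-adic order. So $\theta_{p,u}$ is unipotent, and hence invertible. By (3), the map it induces on $V_{\mathfrak m}$ modulo $\mathfrak m^{k+1}$ depends only on $u$ modulo $\mathfrak m^k$.

Let $a(t)$ be the coefficient of a $K$-path starting at $p$. By the last observation, the equation
$$\dot u=\theta_{p,u}^{-1}\,a(t),\qquad u(0)=0\tag{4}$$
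is solved on all of $I$ by successive integrations. The path $\theta_p\circ du$ has the same coefficient and initial point as the given path, so the two coincide. Thus $K$-paths from $p$ correspond bijectively to paths in $V_{\mathfrak m}$ from $0$, and this respects smooth families.

For a family $u(t,s)$, the square given by (C3) with $\beta=0$ is $\theta_p\circ du$, by uniqueness. It is a homotopy exactly when $u(1,s)$ is constant. Since $V_{\mathfrak m}$ is a vector space, $u(1)$ is a complete homotopy invariant.

Finally, $c(u,u)=0$ gives $\theta_{p,tu}(u)=u$. So $\gamma_{p,u}$ corresponds to $t\mapsto tu$, and its invariant is $u$.

(b) Suppose $\gamma_{p,u}$ is a loop. We show by induction that $\rho(p)u\equiv0$ modulo $\mathfrak m^k$ for all $k$. This is clear for $k=1$. If it holds for $k$, then $p(t)\equiv p$ modulo $\mathfrak m^k$. Hence $\dot p(t)\equiv\rho(p)u$ modulo $\mathfrak m^{k+1}$, and
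$$0=p(1)-p\equiv\rho(p)u\pmod{\mathfrak m^{k+1}}.$$
So $u\in\mathfrak k_p$, and $\gamma_{p,u}$ is a constant path. ∎

## 4. The periods

**Lemma 4.** *Let $S$ be a cube and $h:T(I\times S)\to A$ a morphism, with $dt$-component $a$. Every lift $\beta:TS\to\mathcal A(\Lambda)$ of $h|_{t=0}$ extends to a lift $\tilde h$ of $h$. It can be chosen so that, for each face $S'$ with $a=0$ on $I\times S'$, the restriction $\tilde h|_{I\times S'}$ is the pullback of $\beta|_{S'}$.*

*Proof.* Use a partition of unity to choose finitely many compactly supported degree $0$ sections $\tau_j$ of $\mathcal A$, and sections $\alpha^j$ of $A^*$, such that $\sum\alpha^j\otimes\tau_j|_M$ is the identity of $A$ near the image of the base map of $h$. Put $f^j=\alpha^j(a)$. Starting from the base map of $\beta$, solve
$$\partial_tq=\sum_jf^j\rho(\tau_j)(q),\qquad\text{and put}\qquad\tilde a=\sum_jf^j\tau_j(q).\tag{5}$$
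The solution exists by Lemma 2. Let $\tilde h$ be the morphism obtained from $\tilde a$ and $\beta$ by (C3). Uniqueness in (C3) gives both $\pi\tilde h=h$ and the assertion about faces. ∎

For the rest of this section, $A$ is integrable with s.s.c. groupoid $G$. By (C1), smooth maps
$$\sigma:(I^2,\partial I^2)\to(\mathsf s^{-1}(x),1_x)$$
correspond to $A$-squares $h_\sigma$ that are trivial, with base point $x$, on all four sides.

For $p\in\mathcal M_x(\Lambda)$, a *$p$-lift* of $\sigma$ is a lift of $h_\sigma$ that is trivial, with base point $p$, on the sides $t=0$, $s=0$ and $s=1$. Such lifts exist by Lemma 4. The remaining side $t=1$ is a $K$-loop $\kappa$ at $p$. Define
$$\operatorname{per}_p[\sigma]=\log\kappa\in\mathfrak k_p .$$

**Lemma 5.** *(a) The homotopy class of $\kappa$ in $K$ depends only on $p$ and $[\sigma]$, and is multiplicative in $[\sigma]$.*

*(b) A constant path $u\in\mathfrak k_p$ is null-homotopic in $\mathcal A(\Lambda)$ if and only if $u=\operatorname{per}_p[\sigma]$ for some $\sigma$.*

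*(c) An $\mathcal A(\Lambda)$-path from $p$ whose projection to $A$ is null-homotopic is homotopic to a $K$-path.*

*Proof.* (a) We can reverse $p$-lifts in the variable $s$. After reparametrizing $s$ to be stationary near its endpoints, we can also concatenate them. So it suffices to show that $\kappa$ is null-homotopic in $K$ whenever $\sigma$ is null-homotopic.

A null-homotopy of $\sigma$ gives a morphism $T(I\times I^2)\to A$, whose first variable we call $r$. It equals $h_\sigma$ at $r=0$, it is trivial at $r=1$, and its $dr$-component vanishes on $I\times\partial I^2$. Lift it in the direction $r$ by Lemma 4, starting from the given $p$-lift. At $r=1$ we get a square in $K$ with the same four sides as the $p$-lift. This is a null-homotopy of $\kappa$ in $K$.

(b) A $p$-lift, with $t$ and $s$ exchanged, is a null-homotopy of $\kappa$ in $\mathcal A(\Lambda)$. Conversely, a null-homotopy of $u$ projects to an $A$-square that is trivial on all four sides. After exchanging $t$ and $s$, it is therefore a $p$-lift with fourth side $u$.

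(c) Lift the null-homotopy in the direction of the homotopy parameter, using Lemma 4. The endpoints stay fixed, and the final path projects to zero. ∎

To assemble these elements into a section, we move spheres to nearby source fibres. Represent a class by a map $\sigma$ equal to $1_x$ near $\partial I^2$. It extends, for $y$ near $x$, to a smooth family
$$\sigma_y:(I^2,\partial I^2)\to(\mathsf s^{-1}(y),1_y).$$
To see this, write $\partial_t\sigma$ as a combination of right-invariant vector fields of compactly supported sections, with coefficients depending on $(t,s)$. Solve the same equation with initial value $1_y$. Near $\partial I^2$ the solution is $\exp v$ with $v\in A_y$ small, and we multiply $v$ by a cutoff function.

The same procedure extends homotopies. If two families agree at $x$, then $\sigma'_y=\exp(v_y)\sigma_y$ with $v_y$ small and zero on $\partial I^2$, so they are homotopic for $y$ near $x$. Hence the germ of $y\mapsto[\sigma_y]$ depends only on $[\sigma]$.

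**Proposition 6.** *Let $\sigma_y$ be such a family. Near $x$ there is a unique degree $0$ section $z$ of $\mathcal A$ with*
$$z_\Lambda(p)=\operatorname{per}_p[\sigma_y]\qquad\text{for all }\Lambda,\ y\text{ and }p\in\mathcal M_y(\Lambda).$$
*It vanishes along $M$ and is annihilated by every derivation of $\mathcal A$. Its germ at $x$ defines a homomorphism $\operatorname{Per}_x:\pi_2(\mathsf s^{-1}(x),1_x)\to\mathcal Z_x$.*

*Proof.* Take a small chart $\mathcal U$ around $x$, and use the same $\tau_j,\alpha^j$ in Lemma 4 for all $y$. The coefficients $f^j(y,t,s)$ are smooth and vanish for $s=0,1$. Through the chart, regard them as functions on $\mathcal U$ that do not depend on $\xi$. They then have values $f^j(p,t,s)\in\Lambda_0$ at each $p\in\mathcal U(\Lambda)$.

Use these values in (5), with $q(0,s)=p$ and $\beta=0$. By Lemma 2 and (C3), the result is a $p$-lift of $\sigma_y$. By Lemma 5(a), it computes $\operatorname{per}_p[\sigma_y]$.

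This computation consists of solving (5), the linear equation in (C3), and then (3) and (4). By (P), the result is admissible in $p$. Lemma 1(a) now gives $z$. It vanishes along $M$ because $K_y(\mathbb R)=0$.

Let $D$ be a derivation. The morphism $\widehat D:\mathcal A(\Lambda)\to\mathcal A(\Lambda[\eta])$ commutes with the projections to $A$. Write $p'$ for the image of $p$ under its base map. Then $\widehat D$ sends $p$-lifts to $p'$-lifts, homotopies in the kernel to homotopies in the kernel, and constant paths to constant paths. By Lemma 3(b),
$$\widehat D(z_\Lambda(p))=z_{\Lambda[\eta]}(p').$$
Thus the linear vector field $D$ is tangent to the graph of $z$, which means $Dz=0$. Taking $D=[\tau,\cdot]$ shows that $z$ is central, since every germ $\tau$ comes from a global section.

It follows that $z_\Lambda(p)$ is central in the isotropy algebra of $\mathcal A(\Lambda)$ at $p$. For commuting $u,u'\in\mathfrak k_p$, the square $u\,dt+u'\,ds$ shows that the concatenation of the constant paths $u$ and $u'$ is homotopic to $u+u'$. Additivity now follows from Lemma 5(a). ∎

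By construction, all the maps $\operatorname{Per}_x$ vanish if and only if all the maps $\operatorname{per}_p$ do.

## 5. Proof of Theorem A

The implication $1\Rightarrow2$ is (1).

### Condition 2 implies condition 3

The body $A=\mathcal A(\mathbb R)$ is integrable. Fix $x$, $[\sigma]$ and $\Lambda$. By Proposition 6 and Lemma 5(b), the map $p\mapsto\operatorname{per}_p[\sigma]$ is continuous on $\mathcal M_x(\Lambda)$, and its value at $p$ lies in $N_p(\mathcal A(\Lambda))$.

Its zero set is closed, and it is open by (C4). It contains the real point $x$, because $z$ vanishes along $M$. Since $\mathcal M_x(\Lambda)$ is connected, the map is zero.

### Condition 3 implies condition 2

Let $W$ be a neighbourhood of the zero section of $A$ on which the exponential map of $G$ is injective. Let $u\in N_p(\mathcal A(\Lambda))\cap\pi^{-1}(W)$.

The constant path $\pi(u)$ is null-homotopic. So $\exp\pi(u)$ is a unit, and $\pi(u)=0$. Thus $u\in\mathfrak k_p$. By Lemma 5(b), $u$ is a period, so $u=0$. By (C4), $\mathcal A(\Lambda)$ is integrable.

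### Conditions 2 and 3 imply condition 1

Let $G_\Lambda$ be the s.s.c. groupoid of $\mathcal A(\Lambda)$. By (C1) it is functorial in $\Lambda$, and in particular there is a morphism $\pi:G_\Lambda\to G$. By (C1) and (C2), there is a natural identification of groupoids
$$G_{\Lambda[\epsilon]}=TG_\Lambda$$
integrating $\mathcal A(\Lambda[\epsilon])=T(\mathcal A(\Lambda))$. So admissibility makes sense for maps to and from $G_\Lambda$. The groupoid operations are admissible, and (P) applies to equations $\dot g=a\cdot g$.

We must show that $\Lambda\mapsto G_\Lambda$ is the functor of points of a graded manifold.

**Step 1: the fibres over units.** Fix a chart $\mathcal U$, with body $U\ni x$, and a frame. For $y\in U$, define
$$\operatorname{Exp}:K_y(\Lambda)\to\pi^{-1}(1_y),\qquad(p,u)\mapsto[\gamma_{p,u}].$$
It is surjective by Lemmas 5(c) and 3(a).

Suppose two $K$-paths define the same arrow of $G_\Lambda$. One followed by the reverse of the other is then a $K$-loop that is null-homotopic in $\mathcal A(\Lambda)$. By Lemmas 3(b) and 5(b), its logarithm is a period, hence zero. So the two paths are homotopic in $K$, and $\operatorname{Exp}$ is injective by Lemma 3(a).

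The source of $\operatorname{Exp}(p,u)$ is $p$. For fixed $p$, the Maurer–Cartan form pulls back to $\theta_p$, by uniqueness in (C3). Since $\theta_{p,u}$ is invertible, $\operatorname{Exp}$ is an immersion into $G_\Lambda$.

**Step 2: flows.** Let $\tau\in(\Lambda\otimes\operatorname{Sec}\mathcal A)_0$ have compact support in $M$. The anchor of $\tau_\Lambda$ is complete by Lemma 2. Hence so is its right-invariant vector field: its flow multiplies $g$ on the left by the class of the path $\tau_\Lambda$ along the integral curve from $\mathsf t(g)$.

Let $\varphi_\tau$ be the time-one map. It is a diffeomorphism of $G_\Lambda$ that preserves $\mathsf s$ and covers the corresponding diffeomorphism of $G$.

**Step 3: a chart at a unit.** Shrink $U$ so that the degree $0$ members of the frame extend to compactly supported global sections. Write $u\in(\Lambda\otimes V)_0$ as $u_0+u'$, where $u_0\in\Lambda_0\otimes V_0$ and $u'$ involves only frame elements of nonzero degree. Then $u'\in V_{\mathfrak m}$, and we put
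$$\Psi_\Lambda(p,u)=\varphi_{u_0}\big(\operatorname{Exp}(p,u')\big).$$
This family is admissible by (P), and $\mathsf s\Psi_\Lambda(p,u)=p$.

The map $\Psi_{\mathbb R}(y,v)=\varphi_v(1_y)$ has invertible differential at $(x,0)$. After shrinking $U$, it is a diffeomorphism from $U\times B$ onto an open set $O\subset G$, for some ball $B\subset V_0$. Let $\mathcal B$ be the open subdomain of $V$ with body $B$. We claim that
$$\Psi_\Lambda:(\mathcal U\times\mathcal B)(\Lambda)\to\pi^{-1}(O)$$
is a diffeomorphism for every $\Lambda$.

Fix $(y,v)\in U\times B$. Subtracting $v$ identifies the fibre over $(y,v)$ with $K_y(\Lambda)$. By Steps 1 and 2, on this fibre we have
$$\Psi_\Lambda=\varphi_v\circ\operatorname{Exp}\circ F_\Lambda$$
for a unique map $F_\Lambda:K_y(\Lambda)\to K_y(\Lambda)$, which is natural in $\Lambda$.

If $\Lambda=\mathbb R[\eta]$ with $\eta$ of nonzero degree, then $u_0=v$, so $F_\Lambda$ is the identity. If $\Lambda=\mathbb R[\epsilon]$, then $\Psi_\Lambda=T\Psi_{\mathbb R}$, so $F_\Lambda$ is bijective. By Lemma 1(b), every $F_\Lambda$ is a diffeomorphism.

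So $\Psi_\Lambda$ covers a diffeomorphism, and it maps each fibre bijectively and immersively onto the corresponding fibre of $\pi$. It is therefore a bijective immersion. Both sides have the dimension of $\mathcal A(\Lambda)$, which proves the claim.

**Step 4: the atlas.** Compactly supported sections of $A$ lift to compactly supported degree $0$ sections of $\mathcal A$. The group generated by their flows has open orbits in the source fibres of $G$, so it is transitive on each of them.

Thus every $g\in G$ equals $\psi_{\mathbb R}(1_{\mathsf s(g)})$, where $\psi=\varphi_{\tau_k}\circ\dots\circ\varphi_{\tau_1}$ for some such sections $\tau_i$. The maps $\psi_\Lambda\circ\Psi_\Lambda$ are admissible diffeomorphisms onto $\pi^{-1}(\psi_{\mathbb R}(O))$, and the sets $\psi_{\mathbb R}(O)$ cover $G$.

The transition maps are admissible. By Lemma 1(a) they glue the domains $\mathcal U\times\mathcal B$ into a graded manifold $\mathcal G$ with body $G$ and $\mathcal G(\Lambda)=G_\Lambda$.

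In these charts $\mathsf s$ is a projection. So the composable pairs form a graded manifold, whose points are the composable pairs of $G_\Lambda$. By Lemma 1(a), the groupoid operations are morphisms and satisfy the groupoid axioms. Finally, the admissible identifications
$$\operatorname{Lie}(\mathcal G)(\Lambda)=\operatorname{Lie}(G_\Lambda)=\mathcal A(\Lambda)$$
give $\operatorname{Lie}(\mathcal G)\cong\mathcal A$. The groupoid $\mathcal G$ is s.s.c. ∎

## 6. Proofs of Theorem B and Corollary D

*Proof of Theorem B.* Let $\mathcal G$ be s.s.c. The source fibres of $\mathcal G(\Lambda)$ are bundles with contractible fibres over those of $G$, so $\mathcal G(\Lambda)$ is s.s.c.

Let $\phi:\operatorname{Lie}(\mathcal G)\to\operatorname{Lie}(\mathcal H)$ be a morphism, where $\mathcal H$ is any graded Lie groupoid. By (C1), each $\phi_\Lambda$ integrates uniquely to a morphism $\mathcal G(\Lambda)\to\mathcal H(\Lambda)$. Uniqueness and (C2) make this family admissible. So $\phi$ integrates to a unique morphism $\Phi:\mathcal G\to\mathcal H$. With Theorem A, this proves the statement without differentials.

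By (1), $\operatorname{Lie}(T_d\mathcal G)=T_d\operatorname{Lie}(\mathcal G)$. Apply the preceding paragraph to sections of $T_d\mathcal G\to\mathcal G$. By §2.3, differentiation is a bijection $Q\mapsto D$ from multiplicative vector fields of degree $d$ to derivations of degree $d$.

For $\lambda\in\Lambda_{-d}$, the field $\lambda Q$ is an ordinary multiplicative vector field on $\mathcal G(\Lambda)$. For such fields, differentiation is given by bracketing with right-invariant vector fields [MX2]. Hence $\overrightarrow{D\tau}=[Q,\vec\tau]$, where the arrow denotes right-invariant extension. So the bijection preserves graded commutators, and in degree $1$ we have $Q^2=0$ if and only if $D^2=0$.

Finally, $\Phi$ intertwines $Q$ and $Q'$ exactly when the morphisms $T_1\Phi\circ\widehat Q$ and $\widehat{Q'}\circ\Phi$ from $\mathcal G$ to $T_1\mathcal H$ agree. By uniqueness of integration, this holds exactly when $\phi$ intertwines $D$ and $D'$. ∎

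*Proof of Corollary D.* Suppose a section $z$ from Proposition 6 is nonzero on a chart. Let $z_k$ be its nonzero part of lowest order in $\xi$, so that $k\ge1$. Some coefficient of $z_k$ is nonzero on an open set. Choose a point $y$ of the dense subset in this open set. The germ of $z$ at $y$ is $\operatorname{Per}_y[\sigma_y]$, and it is nonzero.

This excludes (b) at $y$. It also excludes (a): by the Hurewicz theorem, a homomorphism from $\pi_2(\mathsf s^{-1}(y))$ to a real vector space factors through $H_2(\mathsf s^{-1}(y);\mathbb R)$.

If (c) holds at $y$, choose for each $a$ a section $\tau$ whose anchor at $y$ is $\partial/\partial\xi^a$. The part of order $k-1$ of $[\tau,z]=0$, evaluated at $y$, is $\partial z_k/\partial\xi^a$. Euler's identity then gives $z_k=0$ at $y$, a contradiction. So all periods vanish.

For the last assertion, an ordinary base gives (b) and transitivity gives (c). A central section has zero anchor by the Leibniz rule, so injectivity on germs gives (b). ∎

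## 7. Harish-Chandra pairs for groupoids

In this section the base is an ordinary manifold $M$. Then $\mathcal A$ is given by ordinary vector bundles $A_d$, with $A_0=A$. Put $\mathcal A'=\bigoplus_{d\ne0}A_d$.

The anchor vanishes on $\mathcal A'$ for degree reasons. So each $A_d$ with $d\neq0$ is a representation of $A$, and
$$\mathfrak g_x=\ker(\rho|_{A_x})\oplus\mathcal A'_x$$
is a graded Lie algebra.

**Definition.** A *Harish-Chandra pair* $(G,\mathcal A)$ consists of such an $\mathcal A$, any Lie groupoid $G$ with Lie algebroid $A$, and representations of $G$ on the $A_d$, $d\ne0$, integrating those of $A$. Together with the adjoint action on $\ker\rho|_A$, each arrow $x\to y$ must act as an isomorphism of graded Lie algebras $\mathfrak g_x\to\mathfrak g_y$.

A morphism of pairs consists of a groupoid morphism $F$ and an $F$-equivariant algebroid morphism $\phi$ whose degree $0$ part is $\operatorname{Lie}(F)$.

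A differential $\partial$ on $\mathcal A$ is $C^\infty(M)$-linear, since $M$ has no nonzero vector fields of degree $1$. So we can adjoin a trivial line bundle in degree $1$ to form $\mathcal A\rtimes\mathbb R\partial$, with $[\partial,\tau]=\partial\tau$ and $[\partial,\partial]=0$.

**Definition.** A *dg Harish-Chandra pair* is a pair $(G,\mathcal A)$ with a differential $\partial$ and a section $\lambda$ of $\mathsf t^*A_1$, such that the rule $g\cdot\partial=\partial+\lambda(g)$ makes $(G,\mathcal A\rtimes\mathbb R\partial)$ a Harish-Chandra pair. Morphisms must respect $\partial$ and $\lambda$.

In particular $\lambda(gh)=\lambda(g)+g\lambda(h)$ and $g\partial g^{-1}=\partial+\operatorname{ad}\lambda(g)$. Over a point, this is the description by extended pairs in [JKPS, §5].

*Proof of Theorem C.* **From groupoids to pairs.** The body $G$ is a subgroupoid of $\mathcal G$ over the same base. The elements of $\mathcal A'(\Lambda)$ lie in isotropy algebras, so $G(\Lambda)$ acts on them by conjugation. By Lemma 1(a), this is a degree-preserving bundle map $\mathsf s^*\mathcal A'\to\mathsf t^*\mathcal A$ over the ordinary manifold $G$. It therefore consists of representations of $G$ on the $A_d$. Conjugation preserves brackets and differentiates to the bracket, so we obtain a pair.

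**From pairs to groupoids.** For $p\in M(\Lambda)$, the nilpotent Lie algebra $\mathfrak k_p$ splits as
$$\mathfrak k_p=\mathcal A'(\Lambda)_p\oplus\mathfrak h_p,\qquad\mathfrak h_p=\mathfrak k_p\cap A(\Lambda).$$
Here $\mathfrak h_p$ is a subalgebra, and the splitting respects the $\mathfrak m$-adic filtration. Let $e^{\mathfrak k_p}$ be the simply connected group of $\mathfrak k_p$. By the Baker–Campbell–Hausdorff formula and induction on the filtration, each of its elements is uniquely of the form $e^ve^h$, with $v\in\mathcal A'(\Lambda)_p$ and $h\in\mathfrak h_p$. Both $v$ and $h$ are computed by finitely many brackets and projections.

The groupoid $G(\Lambda)$ acts on the algebras $\mathfrak k_p$, by the given representations on the first summand and by conjugation on the second. This action preserves brackets. For brackets involving $\mathfrak h_p$, this is a general property of representations. For two elements of $\mathcal A'$, it is an identity between smooth maps, which passes to $\Lambda_0$-points and extends $\Lambda$-linearly. (When the bracket has degree $0$, we read this identity in $TG$, as $g\cdot[v,w]=[gv,gw]\cdot g$.)

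The exponential of $G(\Lambda)$ gives an equivariant homomorphism $e^h\mapsto\exp h$ from $e^{\mathfrak h_p}$ to the isotropy group at $p$. The arrow $\exp h$ acts on $e^{\mathfrak k_p}$ as conjugation by $e^h$, since the two one-parameter groups have the same generator. Hence the elements $(e^h,(\exp h)^{-1})$ form a normal subgroupoid of $e^{\mathfrak k}\rtimes G(\Lambda)$.

Each class in the quotient has a unique representative $(e^v,g)$. So the quotient is the set of $\Lambda$-points of the graded manifold $\mathsf t^*\mathcal A'$ over $G$, with product
$$(v,g)(v',g')=(v'',\exp(h)\,gg'),\qquad\text{where }e^ve^{gv'}=e^{v''}e^h.\tag{6}$$
This formula is admissible, as is the analogous one for the inverse. We obtain a graded Lie groupoid $\mathcal G(G,\mathcal A)$ with body $G$.

Its Lie algebroid is $A\oplus\mathcal A'$ as a vector bundle, and we check the brackets on points.

- The subgroupoid $G(\Lambda)$ gives the anchor and bracket of $A(\Lambda)$.
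- The groups $e^{\mathfrak k_p}$ map to the isotropy groups. This gives the zero anchor and the pointwise bracket on $\mathcal A'(\Lambda)$.
- Differentiating $ge^vg^{-1}=e^{gv}$ gives the mixed bracket.

So the pair of $\mathcal G(G,\mathcal A)$ is $(G,\mathcal A)$. By (6), a morphism $(F,\phi)$ of pairs induces the groupoid morphism $(v,g)\mapsto(\phi v,Fg)$.

**The constructions are inverse.** Suppose the pair comes from $\mathcal G$. Then $(v,g)\mapsto\exp(v)g$ is an admissible groupoid morphism $\mathcal G(G,\mathcal A)\to\mathcal G$, natural in $\mathcal G$. It is the identity on $\mathbb R$-points and on $\mathbb R[\epsilon]$-points.

If $\eta$ has degree $-d\neq0$, the $\mathbb R[\eta]$-points of $\mathcal G$ over $g$ are uniquely of the form $\exp(v)g$, with $v\in\eta(A_d)_{\mathsf t(g)}$. By Lemma 1(b), applied to the fibres over $G$, the morphism is an isomorphism. This proves the statement without differentials.

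**Differentials.** Let $\mathcal T$ be the graded Lie group with $\mathcal T(\Lambda)=(\Lambda_{-1},+)$. Its Lie algebra is $\mathbb R\partial$. An action of $\mathcal T$ on $\mathcal G$ by automorphisms has the form $\eta\mapsto1+\eta Q$, with $Q$ multiplicative of degree $1$. The action law says exactly that $Q^2=0$. Such an action fixes $M$.

By forming $\widetilde{\mathcal G}=\mathcal G\rtimes\mathcal T$, we see that a dg Lie groupoid over $M$ is the same as a diagram of graded Lie groupoids
$$M\times\mathcal T\longrightarrow\widetilde{\mathcal G}\longrightarrow\mathcal T .$$
Here $M\times\mathcal T$ is the trivial bundle of groups, the first arrow covers $\mathrm{id}_M$, and the composite is the projection. One recovers $\mathcal G$ as the kernel of the second arrow. This kernel is a graded Lie groupoid because, in the model (6), the arrow is linear and surjective in $v$.

The equivalence already proved identifies these diagrams with the analogous diagrams of pairs. Such a diagram of pairs specifies a decomposition $\widetilde{\mathcal A}=\mathcal A\rtimes\mathbb R\partial$ in which $G$ preserves $\mathcal A$ and acts trivially on the quotient. That is exactly a dg Harish-Chandra pair. ∎

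## 8. Examples

Let $\omega$ be an area form on $S^2$ of total area $1$. Let $\mathcal S$ be a graded domain with coordinates $\xi$ whose body is a point, and let $E$ be a graded vector space. Choose an $E$-valued function $z(\xi)$ of total degree $0$ with no constant term.

Over $S^2\times\mathcal S$, define $\mathcal A_z=TS^2\oplus E$. The anchor is the projection to $TS^2$, constant sections of $E$ are central, and
$$[X,Y]=[X,Y]_{TS^2}+\omega(X,Y)\,z$$
for vector fields $X,Y$ on $S^2$. The Jacobi identity holds because $d\omega=0$. The body is integrated by $(S^2\times S^2)\times E_0$, whose source fibres have $\pi_2=\mathbb Z$.

Let $\sigma:I^2\to S^2$ represent the positive generator. At a point $p=(x,\xi)$ with $x$ real, a $p$-lift is given by $a=\partial_t\sigma$ and $b=\partial_s\sigma+w$, where by (2)
$$\partial_tw=-\omega(\partial_t\sigma,\partial_s\sigma)\,z(\xi),\qquad w(0,s)=0.$$
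The loop $w(1,s)$ lies in an abelian Lie algebra, so its logarithm is its integral. Therefore
$$\operatorname{Per}_x[\sigma]=-z,$$
and **$\mathcal A_z$ is integrable if and only if $z=0$.**

**Example 1 (obstructions of every order).** Take coordinates $\theta_1,\dots,\theta_n$ of degree $1$, a vector $e$ of degree $-n$, and $z=\theta_1\cdots\theta_ne$. Then $\mathcal A_z$ is a non-integrable algebroid with $\mathbb N$-graded total space. It agrees with the integrable algebroid given by $z=0$ up to order $n-1$ along the body. For $n\ge2$ its linearization along the body is integrable, so a linear criterion cannot detect the obstruction. Reducing degrees modulo $2$ gives Lie superalgebroids with the same properties.

**Example 2 (no finite jet suffices).** Let $\Gamma=\mathbb Z$. Take coordinates $\xi,\xi'$ of degrees $2,-2$, a vector $e$ of degree $0$, and $z=(\xi\xi')^ne$. On one fixed graded vector bundle of finite rank, we obtain non-integrable structures that agree with an integrable one to arbitrarily high order.

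**Example 3 (an acyclic extension).** Take coordinates $\theta,\zeta$ of degrees $1,2$ and vectors $e,e'$ of degrees $-2,-1$. Put $D\theta=\zeta$, $De=e'$ and $z=D(\theta e)=\zeta e-\theta e'$. Since $Dz=0$, extending $D$ by zero on vector fields on $S^2$ makes $\mathcal A_z$ a dg Lie algebroid. It is obtained from $TS^2$ by adding acyclic pairs of generators, yet it is not integrable.

**Example 4 (a Poisson supermanifold).** On $S^2\times\mathbb R^{0|2}$, put $h=1+\theta_1\theta_2$ and $\{f,g\}=h^{-1}\{f,g\}_\omega$. In the cotangent algebroid, $d\theta_1$ and $d\theta_2$ are central. For $f,g\in C^\infty(S^2)$,
$$[h\,df,h\,dg]=h\,d\{f,g\}_\omega-\{f,g\}_\omega\,dh .$$
So this algebroid is $\mathcal A_z$ with $z=\pm dh\neq0$, the sign depending on conventions. It is not integrable, although the body is a compact symplectic manifold.

**Example 5 (Theorem C needs an ordinary base).** Let $\mathcal M$ have a single coordinate $\theta$ of degree $1$. Let $\mathcal A$ have zero anchor and bracket, and a frame $e_0,e_{-1}$ of degrees $0,-1$. For $c\in\mathbb R$, the bundles of abelian groups
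$$\mathcal G_c=\mathcal A/\mathbb Z(e_0+c\,\theta e_{-1})$$
all have body $S^1$, Lie algebroid $\mathcal A$, and trivial adjoint action. The identity of $\mathcal A$ integrates to a morphism $\mathcal G_c\to\mathcal G_{c'}$ only if $c=c'$. So over a graded base, the functor recording the body, the algebroid and the adjoint action is not full.

## References

- [BCF] L. Balduzzi, C. Carmeli, R. Fioresi, *The local functors of points of supermanifolds*, Expo. Math. 28 (2010).
- [BCO] O. Brahic, A. Cabrera, C. Ortiz, *Obstructions to the integrability of VB-algebroids*, arXiv:1403.1990.
- [BZ] O. Brahic, C. Zhu, *Lie algebroid fibrations*, Adv. Math. 226 (2011); arXiv:1001.4904.
- [BGG] A. J. Bruce, K. Grabowska, J. Grabowski, *Graded bundles in the category of Lie groupoids*, SIGMA 11 (2015); arXiv:1502.06092.
- [BCdH] H. Bursztyn, A. Cabrera, M. del Hoyo, *Vector bundles over Lie groupoids and algebroids*, Adv. Math. 290 (2016).
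- [CF] M. Crainic, R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003); arXiv:math/0105033.
- [G] F. Gavarini, *Lie supergroups vs. super Harish-Chandra pairs: a new equivalence*, arXiv:1609.02844.
- [JKPS] B. Jubin, A. Kotov, N. Poncin, V. Salnikov, *Differential graded Lie groups and their differential graded Lie algebras*, Transform. Groups 27 (2022), 497–523. Section numbers refer to arXiv:1906.09630.
- [KS] A. Kotov, V. Salnikov, *Various instances of Harish-Chandra pairs*, arXiv:2207.07083.
- [KSS] A. Kotov, V. Salnikov, O. Salnikova Chekeres, *Integration à la Harish-Chandra for bi-graded Lie algebras*, SIGMA (2026), 092; arXiv:2601.07803.
- [MX1] K. Mackenzie, P. Xu, *Lie bialgebroids and Poisson groupoids*, Duke Math. J. 73 (1994).
- [MX2] K. Mackenzie, P. Xu, *Classical lifting processes and multiplicative vector fields*, Quart. J. Math. 49 (1998), 59–85.
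- [M] R. A. Mehta, *Q-algebroids and their cohomology*, J. Symplectic Geom. 7 (2009); arXiv:math/0703234.
- [MM] I. Moerdijk, J. Mrčun, *On integrability of infinitesimal actions*, Amer. J. Math. 124 (2002).
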